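# Almost sure growth and decay for the parabolic Anderson model with symmetric α-stable Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of the heat equation on $\mathbb R^d$ with linear multiplicative symmetric $\alpha$-stable (S$\alpha$S) noise, for every $\alpha<\min(2,1+2/d)$. The solution $u$ is a signed series with infinite variance, so the usual arguments based on positivity do not apply. We prove that $\log|u(t,x)|=\lambda t+O(\sqrt t\,\log^{5/2}t)$ with high probability, where $\lambda$ is deterministic and continuous in $\alpha$. In every dimension, $\lambda>0$ for $\alpha\le1$ and also for $\alpha$ slightly larger than $1$, although $\mathbb Eu(t,x)=1$ in the latter case. In dimension one, $\lambda<0$ for $\alpha$ close to $2$. The model therefore passes from almost sure exponential growth to almost sure exponential decay as the stability index increases.

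*MSC 2020:* Primary 60H15; Secondary 60G52, 37H15, 82B44

*Keywords:* parabolic Anderson model, stable noise, Lyapunov exponent, signed directed polymer

## 1 Introduction

The subject of this article is the parabolic Anderson model
$$\partial_tu=\tfrac12\Delta u+u\dot Z,\qquad u(0,\cdot)=1,\qquad t>0,\ x\in\mathbb R^d, \tag{1.1}$$
where $Z$ is a S$\alpha$S random measure and $0<\alpha<\alpha_d:=\min(2,1+2/d)$.

We write space-time points as $\xi=(t_\xi,x_\xi)$, and put $o=(0,0)$. The noise has atoms $\xi_i$ with marks $z_i$. The pairs $(\xi_i,z_i)$ form a Poisson process of intensity $d\xi\,\nu(dz)$, where $\nu(dz)=\frac12\alpha|z|^{-\alpha-1}dz$. A *chain* is a finite sequence of atoms with increasing times.

Let $G_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$ for $t>0$, let $G_t=0$ for $t\le0$, and put $G(\xi,\eta)=G_{t_\eta-t_\xi}(x_\eta-x_\xi)$. The fundamental solution of (1.1) is
$$U(\xi,\eta)=G(\xi,\eta)+\sum_{n\ge1}\ \sum_{\text{chains }\xi_1,\dots,\xi_n}G(\xi,\xi_1)\,z_1\,G(\xi_1,\xi_2)\cdots z_n\,G(\xi_n,\eta), \tag{1.2}$$
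and
$$u(t,x)=\int_{\mathbb R^d}U\big((0,x'),(t,x)\big)\,dx'. \tag{1.3}$$
Term-by-term integration in (1.3) gives a series of multiple stable integrals. Balan and Jiménez [3] proved that this series is a mild solution of (1.1) for all $\alpha<\alpha_d$. It is the solution studied here.

The central question about an Anderson model is its exponential rate at large times. The known almost sure results concern positive solutions. These include the lattice models of Carmona and Molchanov [7] and of Cranston, Mountford and Shiga [12]. They also include (1.1) with Gaussian white noise in dimension one, where the rate is $-1/24$ [1]. For centred Lévy noise with positive jumps, Berger, Chong and Lacoin [4], building on [5], proved exponential decay of the fractional moments in every dimension.

For noise with jumps of both signs, the literature treats existence [3, 8], discrete approximation [15] and moment growth [9, 25]. As far as we know, neither the existence nor the sign of an almost sure exponent was known. The difficulty is cancellation: discarding terms of (1.2) gives no lower bound. The same difficulty occurs for polymers with signed or complex weights, whose free energy has been computed on trees [13, 21].

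Our first result establishes the existence of the exponent.

**Theorem 1.1.** *Let $d\ge1$ and $0<\alpha<\alpha_d$. There exist $\lambda=\lambda(\alpha,d)\in\mathbb R$ and $C>0$ such that, for all $t\ge2$, $x\in\mathbb R^d$ and $y\ge\log t$,*
$$\mathbb P\Big(\big|\log|u(t,x)|-\lambda t\big|>C\sqrt t\,y^{5/2}\Big)\le Ce^{-y}. \tag{1.4}$$
*The same bound holds with $u(t,x)$ replaced by $U(o,(t,x))/G_t(x)$.*

By the Borel–Cantelli lemma, it follows that for every $m>0$, almost surely,
$$\max_{x\in\mathbb Z^d,\ |x|\le n^m}\big|\log|u(n,x)|-\lambda n\big|=O(\sqrt n\,\log^{5/2}n).$$
By Fubini's theorem, for each $x$, almost surely $t^{-1}\log|u(t,x)|\to\lambda$ as $t\to\infty$ outside a set of finite Lebesgue measure.

If $Z$ is replaced by $\beta Z$ with $\beta>0$, scaling changes the exponent to $\beta^{2\alpha/(2-d(\alpha-1))}\lambda$. Its sign thus depends only on $\alpha$ and $d$. Our second result concerns this sign.

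**Theorem 1.2.**

*(a) The function $\alpha\mapsto\lambda(\alpha,d)$ is continuous on $(0,\alpha_d)$.*

*(b) For every $d\ge1$ there exists $\varepsilon_d>0$ such that $\lambda(\alpha,d)>0$ for $0<\alpha<1+\varepsilon_d$.*

*(c) There exists $\varepsilon>0$ such that $\lambda(\alpha,1)<0$ for $2-\varepsilon<\alpha<2$.*

For $\alpha>1$ we have $\mathbb Eu(t,x)=1$. A positive solution with constant mean cannot grow exponentially, so part (b) has no analogue for Gaussian noise or for centred noise with positive jumps. In dimension one, the theorem also gives an index $\alpha_c\in(1,2)$ with $\lambda(\alpha_c,1)=0$. We do not prove that this index is unique, and we do not determine the sign of $\lambda$ near $\alpha_d$ when $d\ge2$.

The main step towards Theorem 1.1 shows that cancellation across one unit of time changes $\log|U|$ by only $O(\log^2t)$. The reason is that $U$ is an affine function of each mark, and the marks have densities. After this step we can use superadditivity and martingale differences, as is done for positive polymers in [10].

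Positivity of $\lambda$ comes from a subharmonicity property of $\log|\cdot|$, an idea that goes back to Herman [16] in the theory of Lyapunov exponents. At $\alpha=1$ this property gives no drift for the total mass, and we use a Fourier mode of small frequency instead. Part (c) adapts the fractional moment method of Comets and Vargas [11] and the change of measure of Lacoin [18].

The sections are arranged as follows. Section 2 contains the basic estimates, and Section 3 the comparison across one unit of time. Theorems 1.1 and 1.2(a) are proved in Section 4, and the rest of Theorem 1.2 in Section 5. Appendix A proves a moment estimate, and Appendix B constructs a test function.

Positive constants $C,c$ may change from line to line. In Sections 2–4 they can be chosen uniformly for $\alpha$ in a compact subinterval of $(0,\alpha_d)$. Expected sums over atoms are computed by the multivariate Mecke formula [19, Chapter 4].

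## 2 Background and first estimates

### 2.1 The series and its symmetries

Put $W=U/G=1+\sum_{n\ge1}W_n$, where $W_n$ collects the chains with $n$ atoms. Let $Y_n$ be the sum of the squares of the terms of $W_n$. Let $\mathcal A$ be the $\sigma$-field generated by the $\xi_i$ and the $|z_i|$. Given $\mathcal A$, the signs of the marks are independent and symmetric. Different chains are therefore orthogonal, and $\mathbb E[W_n^2\mid\mathcal A]=Y_n$.

**Lemma 2.1.** *Let $0<\theta<\alpha<p\le2$, with $1\le p<1+2/d$, and let $\rho\ge1$. There is a weight $w(\xi,\eta)=(1+|x_\xi|+|x_\eta|)^{m_0}$, with $m_0\ge1$, that has the following property. If $\varpi$ is a finite measure on pairs $(\xi,\eta)$ whose times $t_\xi<t_\eta$ lie in one interval of length $\tau$, then*
$$\mathbb E\Big(\int\Big(\sum_{n\ge1}\rho^nY_n\Big)^{1/2}d\varpi\Big)^\theta+\mathbb E\Big(\int|W-1|\,d\varpi\Big)^\theta\le C\tau^ce^{C\tau}\Big(\int w\,d\varpi\Big)^\theta .$$
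*This remains true if some atoms are deleted by an $\mathcal A$-measurable rule.*

The proof is given in Appendix A. Except in Section 5.2, we fix $p$ and $\theta<\alpha\wedge1$.

By the lemma, (1.2) converges in $L^2$ conditionally on $\mathcal A$. It also justifies the exchanges of series and integrals below, by Fubini's theorem in this conditional $L^2$ space. We take jointly measurable versions, with $U(\xi,\eta)$ a function of the atoms whose times lie strictly between $t_\xi$ and $t_\eta$.

We use three structural properties.

*Invariance.* The law of the field $W$ is invariant under translations, time reversal and the shears $(t,x)\mapsto(t,x+tb)$, $b\in\mathbb R^d$. Hence the law of $W(\xi,\eta)$ depends only on $\tau=t_\eta-t_\xi$. We write $W(\tau)$ for such a variable.

*Scaling.* Let $\gamma=(1+d/2)/\alpha-d/2>0$. Parabolic scaling gives
$$W(\ell\tau)\overset{d}{=}1+\sum_{n\ge1}\ell^{n\gamma}W_n(\tau),\qquad \ell>0. \tag{2.1}$$

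*Semigroup property.* Let $B_s$ be the space-time position at time $s$ of a Brownian bridge from $\xi$ to $\eta$, and denote its expectation by $\mathbf E_{\xi,\eta}$. We write $|B_s|$ for the norm of its spatial part. For $t_\xi<s<t_\eta$, the semigroup property of $G$ gives
$$W(\xi,\eta)=\mathbf E_{\xi,\eta}\big[W(\xi,B_s)\,W(B_s,\eta)\big]\quad\text{a.s.} \tag{2.2}$$

### 2.2 Lower bounds

An atom has *level $N$* if $|z|>N^{-1/\alpha}$. These atoms form a Poisson process of intensity $N$.

**Lemma 2.2.** *Let $q$ be a point with $t_q>0$, let $D\subset(0,t_q)\times\mathbb R^d$ have finite measure, and let $m\in\{1,2\}$ and $N,\varepsilon>0$. With probability at least $1-C(N|D|)^m\sqrt\varepsilon$, every chain $\xi_1,\dots,\xi_m$ of level $N$ atoms in $D$ satisfies*
$$|U(o,q)|\ge\varepsilon N^{-m/\alpha}\,|U(o,\xi_1)\cdots U(\xi_m,q)|.$$
*The same holds if $U(\cdot,q)$ is replaced by its integral in $x_q$.*

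*Proof.* By the Mecke formula, it suffices to add atoms at fixed points $\xi_1,\dots,\xi_m$ and to bound the probability of failure by $C\sqrt\varepsilon$. The added marks are $N^{-1/\alpha}\zeta_i$, where the $\zeta_i$ are independent with density at most $1$. In particular, $\mathbb E|a+b\zeta_i|^{-1/2}\le C|b|^{-1/2}$ for all $a,b$.

Given the original atoms, $U(o,q)$ is affine in each $\zeta_i$. The coefficient of $\zeta_1\cdots\zeta_m$ is $A=N^{-m/\alpha}U(o,\xi_1)\cdots U(\xi_m,q)$. Integrating one mark at a time bounds the conditional mean of $|U(o,q)|^{-1/2}$ by $C|A|^{-1/2}$. Markov's inequality completes the proof. ∎

**Lemma 2.3.** *For $\tau\ge1$ and $y\ge1$,*
$$\mathbb P\big(\log|W(\tau)|<-C(\tau+y)y\big)\le Ce^{-y}.$$

*Proof.* Consider the entire function $\Phi(\beta)=1+\sum_n\beta^nW_n(\tau)$, and put $A=1+\sum_n6^n|W_n(\tau)|$. Lemma 2.1 with $\rho=144$ shows that $\log A\le C(\tau+y)$ outside an event of probability $Ce^{-y}$.

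We use Cartan's estimate [20, Chapter I, Theorem 11]. If $\Phi$ is holomorphic with $|\Phi|\le A$ on $\{|\beta|\le2e\}$ and $\Phi(0)=1$, then for $0<\epsilon<1$,
$$\log|\Phi|\ge-\big(2+\log(3e/2\epsilon)\big)\log A$$
on the unit disc, outside a family of discs whose radii add up to at most $4\epsilon$. Take $\epsilon=e^{-y}$. By (2.1), $\Phi((s/\tau)^\gamma)$ has the law of $W(s)$. Hence
$$\int_{\tau/3}^{2\tau/3}\mathbb P\big(\log|W(s)|<-C(\tau+y)y\big)\,ds\le C\tau e^{-y}. \tag{2.3}$$

Now let $q=(\tau,0)$, $D=[\tau/3,2\tau/3]\times[0,1]^d$ and $N=3y/\tau$. With probability $1-e^{-y}$ there is a level $N$ atom in $D$. By (2.3) with $2y$ in place of $y$, outside an event of probability $Cye^{-2y}$ every such atom $\xi$ satisfies
$$\log|W(o,\xi)W(\xi,q)|\ge-C(\tau+y)y.$$
On $D$ we have $G(o,\xi)G(\xi,q)/G(o,q)\ge c\tau^{-d/2}$. The result follows from Lemma 2.2 with $m=1$ and $\varepsilon=e^{-4y}$. ∎

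## 3 Comparison across one unit of time

This section shows that $|W|$ is comparable to a positive quantity which does not depend on the noise in a prescribed time interval.

Let $t\ge3$, $q=(t,0)$ and $\mathbf E=\mathbf E_{o,q}$. Put $f(\xi)=W(o,\xi)$ and $g(\eta)=W(\eta,q)$, with $f(o)=g(q)=1$. For $0\le r\le r'\le t$, define
$$Q(r,r')=\mathbf E\big[|f(B_r)|\,|g(B_{r'})|\big],\qquad Q^*(r,r')=\mathbf E\big[w(B_r,B_{r'})^2\,|f(B_r)|\,|g(B_{r'})|\big].$$
These variables are independent of the atoms with times in $[r,r']$.

**Proposition 3.1.** *Let $Q$ be $Q(0,2)$, $Q(t-2,t)$, or $Q(s,s+1)$ with $1\le s\le t-2$. Then for all $K\ge t^2$,*
$$\mathbb P\Big(\big|\log|W(o,q)|-\log Q\big|>C\log^2K\Big)\le C/K.$$

*Proof.* We may assume that $K$ exceeds any fixed constant. We say that an event is *likely* if its probability is at least $1-C/K$. Steps 1–5 treat $Q(s,s+1)$.

*Step 1. Spatial tails.* There is a constant $C_0$ such that, for fixed $r\le r'$, with probability at least $1-CK^{-2}$,
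$$Q(r,r')\le e^K,\qquad Q^*(r,r')\le K^{C_0}Q(r,r')+e^{-3K}. \tag{3.1}$$
Indeed, apply Lemma 2.1 first to $f$, conditionally on the noise after time $r'$, and then to $g$. This gives $\mathbb EQ(r,r')^\theta\le Ce^{Ct}$. It also bounds the $\theta$-th moment of the part of $Q^*$ coming from $\{|B_r|+|B_{r'}|>K\}$ by $Ce^{Ct-cK^2/t}$. On the complementary set, $w^2\le K^{C_0}$. Since $t\le\sqrt K$, Markov's inequality gives (3.1).

*Step 2. The upper bound.* By (2.2),
$$W(o,q)=\mathbf E\big[f(B_s)W(B_s,B_{s+1})g(B_{s+1})\big].$$
Condition on the noise outside $[s,s+1]$ and apply Lemma 2.1. It is then likely that $|W(o,q)|\le K^CQ^*(s,s+1)$. By Lemma 2.3, it is also likely that $|W(o,q)|\ge e^{-K}$. Together with (3.1), these bounds show that it is likely that
$$Q(s,s+1)\ge e^{-2K},\qquad |W(o,q)|\le K^CQ(s,s+1). \tag{3.2}$$

*Step 3. A layer in which the heat flow retains mass.* Let $\delta=K^{-m}$, where $m\ge2$ is a large constant to be chosen. Let $J=\lceil3K\rceil+1$, so that $J\delta\le1/2$. For $0\le j\le J$, put
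$$r_j=s-j\delta,\qquad r_j'=s+1+j\delta,\qquad Q_j=Q(r_j,r_j'),\qquad Q_j^*=Q^*(r_j,r'_j).$$

Fix $j<J$, and write $r=r_{j+1}$ and $r'=r'_{j+1}$. Let $\mathcal G_j$ be generated by the noise outside $[r,r']$. For $t_\xi\in(r,r_j]$ and $t_\eta\in[r_j',r')$, define the $\mathcal G_j$-measurable functions
$$F(\xi,\eta)=\mathbf E_{o,\xi}[f(B_r)]\ \mathbf E_{\eta,q}[g(B_{r'})],$$
$$F^*(\xi,\eta)=\mathbf E_{o,\xi}\big[w(B_r,\xi)|f(B_r)|\big]\ \mathbf E_{\eta,q}\big[w(\eta,B_{r'})|g(B_{r'})|\big].$$
Thus $F$ is the value that $f(\xi)g(\eta)$ would take if the two layers of thickness $\delta$ contained no noise.

Let $a\in(r,r_j]$ and $a'\in[r_j',r')$. The Markov property of the bridge shows that $F(B_a,B_{a'})$ is the conditional $\mathbf E$-mean of $f(B_r)g(B_{r'})$ given the path on $[a,a']$. Consequently,
$$\mathbf E|F(B_{r_j},B_{r_j'})|\le\mathbf E|F(B_a,B_{a'})|\le Q_{j+1},\qquad \mathbf EF^*(B_a,B_{a'})\le CQ^*_{j+1}. \tag{3.3}$$

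By (2.2), $f(\xi)g(\eta)$ is obtained from $F$ by inserting the factors $W_1=W(B_r,\xi)$ and $W_2=W(\eta,B_{r'})$ in the two expectations. These factors depend on different layers, and
$$|W_1W_2-1|\le|W_1-1|+|W_2-1|+|W_1-1|\,|W_2-1|.$$
Applying Lemma 2.1 in each layer, we obtain, for every finite deterministic measure $\varpi$ on these pairs $(\xi,\eta)$,
$$\mathbb E\Big[\Big(\int|f(\xi)g(\eta)-F(\xi,\eta)|\,d\varpi\Big)^\theta\,\Big|\,\mathcal G_j\Big]\le C\delta^c\Big(\int F^*d\varpi\Big)^\theta. \tag{3.4}$$

Take for $\varpi$ the law of $(B_{r_j},B_{r'_j})$. If $m$ is large, (3.3), (3.4) and a union bound show that it is likely that
$$Q_j\le\mathbf E|F(B_{r_j},B_{r_j'})|+\tfrac16K^{-C_0}Q_{j+1}^*\quad\text{for all }j<J. \tag{3.5}$$

It is also likely that (3.2) holds and that (3.1) holds for all the pairs $(r_j,r_j')$. Then $Q_0\ge e^{-2K}$ and $Q_J\le e^K$. So there is a first index $j<J$ with $Q_{j+1}\le eQ_j$, and for this index $Q_j\ge Q_0$.

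By (3.1), $Q^*_{j+1}\le3K^{C_0}Q_j$. Hence (3.5) and (3.3) give
$$Q_j/2\le\mathbf E|F(B_{r_j},B_{r_j'})|\le Q_{j+1}.$$
We conclude that it is likely that, for some $j<J$, we have $Q_{j+1}\ge Q_0/2$ and the following $\mathcal G_j$-measurable event occurs:
$$E_j=\Big\{Q_{j+1}>0,\quad\mathbf E|F(B_{r_j},B_{r_j'})|\ge\frac{Q_{j+1}}{2e},\quad Q_{j+1}^*\le6K^{C_0}Q_{j+1}\Big\}.$$

*Step 4. A pair of atoms at which $fg$ is large.* Fix $j$, condition on $\mathcal G_j$, and assume that $E_j$ occurs. Put
$$b(\xi,\eta)=G(o,\xi)G(\xi,\eta)G(\eta,q)/G(o,q).$$
For fixed times $t_\xi=a$ and $t_\eta=a'$, this is the density of $(B_a,B_{a'})$.

Let $C_1=C_0+1$ and $C_2=2dC_1+1$. These constants do not depend on $m$. Let $S$ be the set of pairs with $t_\xi\in[r+\delta/2,r_j]$ and $t_\eta\in[r_j',r'-\delta/2]$ such that
$$F^*\le K^{C_1}|F|,\qquad b|F|\ge K^{-C_2}Q_{j+1}.$$
Since $F^*\ge(1+|x_\xi|)(1+|x_\eta|)|F|$, the first condition forces $|x_\xi|,|x_\eta|\le K^{C_1}$ wherever $F\ne0$.

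Fix times $a,a'$ in these two intervals. By (3.3), the spatial integral of $b|F|$ is at least $Q_{j+1}/2e$. The pairs that violate the first condition contribute at most $CK^{C_0-C_1}Q_{j+1}$. Among the remaining pairs, those that violate the second condition contribute at most $CK^{2dC_1-C_2}Q_{j+1}$. So the section of $S$ at these times contributes at least $Q_{j+1}/4e$.

On the other hand, the density of $(B_a,B_{a'})$ given $(B_r,B_{r'})$ is at most $C\delta^{-d}$. Therefore $b|F|\le C\delta^{-d}Q_{j+1}$. Integrating over $a$ and $a'$, we obtain
$$|S|\ge c\delta^{d+2}.$$

Now apply (3.4) to a point mass. For $m$ large and $(\xi,\eta)\in S$,
$$\mathbb P\big(|f(\xi)g(\eta)|<|F(\xi,\eta)|/2\ \big|\ \mathcal G_j\big)\le C\delta^cK^{\theta C_1}\le K^{-2}. \tag{3.6}$$
We fix such an $m$, and put $N=K^{m'}$.

The number of pairs of level $N$ atoms in $S$ has conditional mean $N^2|S|$ and conditional variance at most $CN^3|S|K^{dC_1}$. If the constant $m'$ is large, this number exceeds $N^2|S|/2$ with probability at least $1-K^{-2}$.

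Adding atoms at $\xi$ and $\eta$ changes neither $f(\xi)$ nor $g(\eta)$. By the Mecke formula, the mean number of these pairs for which the event in (3.6) occurs is at most $K^{-2}N^2|S|$. Thus, with conditional probability at least $1-CK^{-2}$, some pair of level $N$ atoms in $S$ satisfies $|fg|\ge|F|/2$.

We take a union bound over $j$ and use Step 3. It is likely that there are level $N$ atoms $\xi,\eta$ with
$$t_\xi\in[s-\tfrac12,s],\qquad t_\eta\in[s+1,s+\tfrac32],\qquad|x_\xi|,|x_\eta|\le K^{C_1}, \tag{3.7}$$
such that
$$b(\xi,\eta)\,|f(\xi)g(\eta)|\ge\tfrac14K^{-C_2}Q_0. \tag{3.8}$$

*Step 5. The lower bound.* The mean number of pairs of level $N$ atoms satisfying (3.7) is at most $K^C$. By Lemmas 2.3 and 2.2, it is likely that every such pair satisfies
$$|W(\xi,\eta)|\ge e^{-C\log^2K},\qquad|W(o,q)|\ge K^{-C}\,b(\xi,\eta)\,|f(\xi)W(\xi,\eta)g(\eta)|.$$
For the pair in (3.8), this gives $|W(o,q)|\ge e^{-C\log^2K}Q_0$. Together with (3.2), it proves the claim for $Q(s,s+1)$.

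*Step 6. The end intervals.* By time reversal, it suffices to compare $Q(t-2,t)$ with $Q(t-2,t-1)$. Lemma 2.1, (3.1) and (3.2) show that it is likely that $Q(t-2,t-1)\le K^CQ(t-2,t)$.

For the converse, condition on the noise before time $t-2$. The ratio $Q(t-2,t-1)/Q(t-2,t)$ is the mean of $|g(B_{t-1})|$ under a probability measure that is independent of this field. By Jensen's inequality, the logarithm of the ratio is at least minus the corresponding mean of $\log^-|g(B_{t-1})|$. By Lemma 2.3 and Minkowski's inequality, the latter mean has $L^k$ norm at most $Ck^2$ for $k\ge1$. Markov's inequality with $k=\log K$ completes the proof. ∎

## 4 Existence and continuity of the exponent

This section contains the proofs of Theorem 1.1 and Theorem 1.2(a). Put
$$\varphi(t)=\mathbb E\log|W(t)|,\qquad\Delta(t)=\sqrt t\,\log^{5/2}t.$$
By Lemmas 2.1 and 2.3, $\varphi$ is bounded on compact subsets of $[1,\infty)$, and $\varphi(t)\le Ct$. Integrating the tail in Proposition 3.1 gives
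$$\big\|\log|W(o,q)|-\log Q\big\|_{L^k}\le C(k+\log t)^2,\qquad k\ge1. \tag{4.1}$$

### 4.1 Concentration

Let $t\ge4$. Divide $[0,t]$ into $[0,2]$, $[t-2,t]$ and at most $t$ intervals of length at most one. Reveal the noise in these intervals in chronological order, and let $D_i$ be the martingale differences of $\log|W(o,q)|$.

For each interval, one of the variables $Q$ in Proposition 3.1 is a function of the noise in the other intervals. The corresponding martingale difference of $\log Q$ vanishes. Hence (4.1) gives $\|D_i\|_{L^k}\le C(k+\log t)^2$.

For $k\ge2$, martingale differences satisfy $\|\sum D_i\|_{L^k}^2\le(k-1)\sum\|D_i\|_{L^k}^2$ [23, Theorem 2.1]. Taking $k=y\vee2$, we obtain
$$\mathbb P\Big(\big|\log|W(t)|-\varphi(t)\big|>C\sqrt t\,y^{5/2}\Big)\le Ce^{-y},\qquad y\ge\log t. \tag{4.2}$$
For $1\le t\le4$, the same bound follows from Lemmas 2.1 and 2.3.

We also need an upper bound for $L(t)=\int|U(o,(t,x))|\,dx$. For $t\ge2$ and $y\ge\log t$, we claim that
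$$\mathbb P\big(\log L(t)>\varphi(t+2)+C\sqrt t\,y^{5/2}\big)\le Ce^{-y}. \tag{4.3}$$
For $n\in\mathbb Z^d$, let $q_n=(t+2,n)$ and $H_n=\mathbf E_{o,q_n}|W(o,B_t)|$. Since $\sum_nG_2(n-x)\ge c$ for all $x$,
$$L(t)\le C\sum_nG_{t+2}(n)H_n.$$
By shear invariance, $H_n$ has the law of $Q(t,t+2)$ for the time horizon $t+2$. Apply Proposition 3.1 and (4.2) to $H_n$ with $y_n=4y+(d+1)\log(1+|n|)$ in place of $y$. The exceptional probabilities add up to at most $Ce^{-y}$. Moreover,
$$\sum_nG_{t+2}(n)\exp\big(C\sqrt t\,y_n^{5/2}\big)\le\exp\big(C'\sqrt t\,y^{5/2}\big),$$
as one sees by separating $|n|\le t^2$ from $|n|>t^2$. This proves (4.3).

### 4.2 The mean

Jensen's inequality gives $\mathbb E\log Q(s,s+1)\ge\varphi(s)+\varphi(t-s-1)$. Put $\tilde\varphi(t)=\varphi(t-1)$. By (4.1),
$$\tilde\varphi(a+b)\ge\tilde\varphi(a)+\tilde\varphi(b)-C\log^2(a+b),\qquad a,b\ge2. \tag{4.4}$$
Splitting an integer $n$ into $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, we obtain by induction
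$$\tilde\varphi(nt)\ge n\tilde\varphi(t)-C'(n-\sqrt n)\log^2t.$$
One more application of (4.4) shows that, for every $t\ge2$,
$$\liminf_{T\to\infty}\frac{\tilde\varphi(T)}T\ge\frac{\tilde\varphi(t)-C'\log^2t}t.$$
Hence $\lambda=\lim_{t\to\infty}\varphi(t)/t$ exists and is finite, and $\varphi(t)\le\lambda t+C\log^2t$.

For the opposite bound, use the time horizon $2t+1$. Since $G_1$ is bounded, $Q(t,t+1)\le Ct^{d/2}L(t)L'$, where $L'$ has the law of $L(t)$. By (4.1) and (4.3),
$$\varphi(2t+1)\le2\varphi(t+2)+C\Delta(t).$$
Replacing $t$ by $t+1$ gives $\varphi(2t+3)\le2\varphi(t+3)+C\Delta(t)$. We iterate this inequality and use $\sum_j2^{-j}\Delta(2^jt)\le C\Delta(t)$. The result is $\lambda t\le\varphi(t+3)+C\Delta(t)$. We have proved that
$$|\varphi(t)-\lambda t|\le C\Delta(t),\qquad t\ge2. \tag{4.5}$$

### 4.3 Proofs of Theorem 1.1 and Theorem 1.2(a)

*Proof of Theorem 1.1.* The statement about $U/G$ follows from (4.2) and (4.5).

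For $t_\xi<t$, put $I(\xi)=\int U(\xi,(t,x))\,dx$. By time reversal, $u(t,x)$ has the law of $I(o)$. Since $|I(o)|\le L(t)$, the upper bound in (1.4) follows from (4.3).

For the lower bound, we may assume that $y\ge1$. Take $\delta=e^{-my}$, $D=(t-\delta,t)\times[0,1]^d$ and $N=y/\delta$. If the constant $m$ is large, Lemma 2.1 gives $\mathbb P(|I(\xi)|<1/2)\le Ce^{-2y}$ for $\xi\in D$. By the part of the theorem already proved,
$$\log|U(o,\xi)|\ge\lambda t-C\sqrt t\,y^{5/2}$$
outside an event of probability $Ce^{-2y}$.

With probability at least $1-Ce^{-y}$, there is therefore a level $N$ atom in $D$ at which both bounds hold. The integrated form of Lemma 2.2, with $\varepsilon=e^{-4y}$, gives the required lower bound on $|I(o)|$. ∎

*Proof of Theorem 1.2(a).* The constant in (4.5) is locally uniform in $\alpha$. It thus suffices to prove that $\varphi(t)$ is continuous in $\alpha$ for fixed $t$.

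Start with the noise of index $\alpha_0$, and replace each mark $z$ by $\operatorname{sgn}(z)|z|^{\alpha_0/\alpha}$. This produces the noise of index $\alpha$. For $\alpha$ near $\alpha_0$, the new marks are bounded in modulus by $|z|^{1-\epsilon}\vee|z|^{1+\epsilon}$. If $\epsilon$ is small, the argument of Appendix A shows that $\sum_nY_n$ is finite for these larger marks.

Conditional orthogonality and dominated convergence now show that $W(t)$ converges in probability as $\alpha\to\alpha_0$. The variables $\log|W(t)|$ are uniformly integrable by Lemmas 2.1 and 2.3. ∎

## 5 The sign of the exponent

### 5.1 Growth: $\alpha\le1$

Assume that $\alpha\le1$. Let $\mu$ be a real signed measure on $\mathbb R^d$ whose total variation has finite moments of all orders, and let $R\subset\mathbb R^d$ be a Borel set. For $0\le s\le1$, let $v_s$ be the solution started from $\mu$, defined by (1.2) using only the atoms with $x_\xi\in R$. Integrals $\iint$ below are over $(0,1)\times R$ unless other limits are shown.

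For predictable $H$, we use the maximal inequality [14, 2]
$$\mathbb P\Big(\sup_{s\le1}\Big|\int_0^s\!\!\int_RH\,dZ\Big|>y,\ \iint|H|^\alpha\le m\Big)\le Cmy^{-\alpha}. \tag{5.1}$$
It follows by stopping and by separating the jumps with $|zH|>y$ from the others. For $\alpha<1$, the same argument allows the supremum to be replaced by $\sum_i|z_iH(\xi_i)|$.

The function $v$ satisfies the mild equation. For test functions $\chi\in C_b^{1,2}$, it also satisfies
$$\langle v_s,\chi_s\rangle=\langle\mu,\chi_0\rangle+\int_0^s\big\langle v_r,(\partial_r+\tfrac12\Delta)\chi_r\big\rangle dr+\int_0^s\!\!\int_Rv\chi\,dZ. \tag{5.2}$$
Both identities are elementary when there are finitely many atoms. They pass to the limit by (5.1), because Lemma 2.1 gives convergence in probability in every polynomially weighted $L^1$ space, and hence in $L^\alpha$.

For $h\in\mathbb C$, define
$$\ell(h)=\frac\alpha2\int_0^\infty\log|1-z^2h^2|\,\frac{dz}{z^{1+\alpha}}.$$
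This is the principal value of $\int\log|1+zh|\,\nu(dz)$. A standard Mellin integral gives, for $0\le\vartheta\le\pi$,
$$\ell(\pm e^{i\vartheta}|h|)=\frac\pi2\,|h|^\alpha\,\frac{\cos(\alpha(\vartheta-\pi/2))}{\sin(\pi\alpha/2)}.$$
In particular,
$$\ell(h)\ge c|h|^\alpha\quad\text{if }\alpha<1,\qquad\ell(h)=\tfrac\pi2|\operatorname{Im}h|\quad\text{if }\alpha=1. \tag{5.3}$$

Fix $k\in[0,1/2]$, and write $\hat\mu(k)=\int e^{ikx_1}\mu(dx)$. Put
$$\psi_s(x)=e^{ikx_1+k^2s/2},\qquad M_s=\langle v_s,\psi_s\rangle.$$
By (5.2), $M_s=\hat\mu(k)+\int_0^s\int_Rv\psi\,dZ$.

**Lemma 5.1.** *If $M_0\ne0$, then*
$$\mathbb E\log|M_1/M_0|\ge\mathbb E\iint\ell\big(v\psi/M_{s-}\big).$$

*Proof.* Let $H=v\psi/M_{s-}$. Let $\sigma_n$ be the first time that $\int_0^s\int_R|H|^\alpha$ reaches $n$, capped at $1$. Since $\int\log^2|1+zh|\,\nu(dz)\le C|h|^\alpha$, Itô's formula gives
$$\mathbb E\log|M_{\sigma_n}/M_0|=\mathbb E\int_0^{\sigma_n}\!\!\int_R\ell(H)\ge0.$$
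By Lemma 2.1 and Hölder's inequality, $\iint|v|^\alpha$ has a finite moment of some positive order. Hence $\sup_s\log^+|M_s|$ is integrable, by (5.1).

On the event that $\sigma_n<1$ for all $n$, we have $M_{\sigma_n}\to0$, because $\iint|v|^\alpha$ is finite. Fatou's lemma and the preceding display show that this event has probability zero. Another application of Fatou's lemma proves the claim. ∎

**Lemma 5.2.** *There exist $k\in[0,1/2]$ and $a>0$ with the following property. For every $\mu$ with $\hat\mu(k)\ne0$, one can choose $R$ so that*
$$\mathbb E\log|\hat v_1(k)|\ge\log|\hat\mu(k)|+a.$$

*Proof.* Put $\mathcal T_s=\int_0^s\int_R|v|^\alpha$. Below, $\epsilon$ is a small constant that does not depend on $\mu$ or $k$.

*The case $\alpha<1$.* Take $k=0$ and $R=\mathbb R^d$, and normalize $M_0=1$. Let $h_s=G_s*\mu$. By the mild equation,
$$\|v-h\|_{L^1((0,1)\times\mathbb R^d)}\le\Sigma:=\sum_i|z_iv(\xi_i)|.$$

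We use the mean value inequality for solutions of the heat equation, which holds for every positive exponent [24, Section 5.2]. For a unit cube $I$ and the concentric cube $I'$ of side $3$, it states that
$$\sup_I|h_1|\le C\|h\|_{L^\alpha((0,1)\times I')}.$$
The right side is at most a constant times the sum of the $L^\alpha$ norm of $v$ and the $L^1$ norm of $v-h$ on the same set. Sum over the lattice cubes $I$. Since $1/\alpha>1$, we get
$$1=\int h_1\le C\big(\mathcal T_1^{1/\alpha}+\Sigma\big).$$
By the version of (5.1) for $\Sigma$, it follows that $\mathbb P(\mathcal T_1\le\epsilon)\le C\epsilon$.

By (5.1), outside an event of probability $C\epsilon$, we have $|M_s-1|\le1/2$ until $\mathcal T$ reaches $\epsilon$. Hence (5.3) gives $\iint\ell(v/M_{s-})\ge c\epsilon$ with probability at least $1/2$. Lemma 5.1 completes this case.

*The case $\alpha=1$.* Let $0<k\le1/2$. After translating $\mu$ and multiplying it by a positive constant, we may assume that $M_0=1$. Take
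$$R=\big\{x:\operatorname{dist}(x_1,\tfrac\pi k\mathbb Z)\ge1\big\}.$$
On this set, $|\sin kx_1|\ge k/2$.

Appendix B provides a function $\chi$, bounded in $C^{1,2}$ uniformly in $k$, such that
$$\chi_0(x)=\cos kx_1,\qquad\chi_1=0,\qquad(\partial_s+\tfrac12\Delta)\chi=0\ \text{ outside }R. \tag{5.4}$$
By (5.2), $1\le C\mathcal T_1+|\iint v\chi\,dZ|$. Hence (5.1) gives $\mathbb P(\mathcal T_1\le2\epsilon)\le C\epsilon$.

Put
$$\mathcal S_s=\int_0^s\!\!\int_R|v|\,|\sin kx_1|,$$
so that $\mathcal S_s\ge k\mathcal T_s/2$. With probability at least $1-C\epsilon$, the process $\mathcal S$ reaches $\epsilon k$ before time $1$. Until it does so, $\mathcal T\le2\epsilon$.

Apply (5.1) separately to the real and imaginary parts of $M$. Outside a further event of probability $C\epsilon$, until that time we have
$$|\operatorname{Re}M_s-1|\le1/2,\qquad|\operatorname{Im}M_s|\le k/16.$$
For $x\in R$, these bounds imply
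$$\Big|\operatorname{Im}\frac{\psi_s(x)}{M_{s-}}\Big|\ge\frac{\frac12|\sin kx_1|-k/16}{4}\ge\frac{|\sin kx_1|}{16}.$$
Since $v$ is real, (5.3) and Lemma 5.1 give $\mathbb E\log|M_1|\ge ck$, with $c$ independent of $k$ and $\mu$.

Finally, $|\hat v_1(k)|=e^{-k^2/2}|M_1|$. We choose $k$ so small that $a=ck-k^2/2>0$. ∎

It remains to restore the atoms outside $R$.

**Lemma 5.3.** *Start the solution from $\mu$, and let $X$ be its Fourier coefficient at frequency $k$ at a time $T\ge1$. Let $X_0$ be the same coefficient after deleting the atoms in $(0,1)\times R^c$. Then $\mathbb E\log|X|\ge\mathbb E\log|X_0|$.*

*Proof.* For $h\in\mathbb C$ and $\epsilon>0$,
$$\int_{|z|>\epsilon}\log|1+zh|\,\nu(dz)\ge\frac\alpha2\int_\epsilon^\infty\log\big|1-z^2|h|^2\big|\,\frac{dz}{z^{1+\alpha}}\ge0. \tag{5.5}$$
The last inequality holds because the integrand changes sign only once, from negative to positive, and because $\ell(|h|)\ge0$.

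Among the deleted atoms, restore the finitely many with $|z|>\epsilon$ and $|x_\xi|\le1/\epsilon$. Call the resulting coefficient $X_\epsilon$. It is affine in each restored mark. Condition on the positions of these atoms and apply (5.5) to one mark at a time. This gives $\mathbb E\log|X_\epsilon|\ge\mathbb E\log|X_0|$.

By Lemma 2.1, $X_\epsilon\to X$ in probability as $\epsilon\to0$, and the variables $\log^+|X_\epsilon|$ are uniformly integrable. The claim follows from Fatou's lemma. ∎

*Proof of Theorem 1.2(b).* Let $V_n(\mu)$ be the mean of the logarithm of the modulus of the Fourier coefficient at time $n$, with the full noise and initial value $\mu$. By Lemma 5.3 and the semigroup property, $V_{n+1}(\mu)\ge\mathbb EV_n(v_1)$ for every choice of $R$.

By Lemma 2.1, $|v_1|$ almost surely has finite moments of all orders. Lemma 5.2 and induction therefore give
$$V_n(\mu)\ge\log|\hat\mu(k)|+na.$$
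Taking $\mu=\delta_0$, we obtain $\mathbb E\log L(n)\ge na$. By (4.3), $\lambda\ge a>0$.

This proves positivity for all $\alpha\le1$. Theorem 1.2(a) extends it to a neighbourhood of $\alpha=1$. ∎

### 5.2 Decay: $d=1$ and $\alpha$ close to $2$

*Proof of Theorem 1.2(c).* Multiplying the noise by a positive constant does not change the sign of $\lambda$. We may thus take $\nu(dz)=\frac{2-\alpha}2|z|^{-1-\alpha}dz$. Then
$$\int_{|z|\le1}z^2\,\nu(dz)=1,\qquad\int_{|z|>1}|z|^{3/2}\,\nu(dz)\to0\quad\text{as }\alpha\uparrow2.$$
Let $Z'$ be the noise formed by the atoms with $|z|\le1$. Write $U_T(x',x)=U((0,x'),(T,x))$.

*Step 1. The Gaussian limit.* Use Appendix A with $p=2$ and $\theta=3/2$. For fixed $T$, it shows that $W(T)$ is bounded in $L^{3/2}$ as $\alpha\uparrow2$. It also shows that the contribution of the chains containing a mark with $|z|>1$ tends to zero in $L^{3/2}$.

The remaining series is an $L^2$ chaos expansion in $Z'$. It has the same kernels and the same isometry as the fundamental solution $\mathcal U_T$ of the equation driven by Gaussian white noise $\dot{\mathcal W}$.

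Since $\int_{\epsilon<|z|\le1}z^2\nu(dz)\to0$ for each $\epsilon>0$, the finite-dimensional laws of $Z'$ converge to those of $\mathcal W$. Truncate the expansion and approximate its kernels in $L^2$ by step functions. For every rectangle $D$, and whenever $x'_\alpha\to x'$, we obtain
$$\big(Z'(D),\,U_T(x_\alpha',x)\big)\ \xrightarrow{\ d\ }\ \big(\mathcal W(D),\,\mathcal U_T(x',x)\big). \tag{5.6}$$
The limit $\mathcal U_T(x',x)$ is nonnegative [22, 6].

*Step 2. A criterion at a fixed time.* Let $I_j=[j,j+1)$, and put
$$D=[0,T]\times[-T^{3/5},T^{3/5}],\qquad\epsilon=T^{-4/5},$$
so that $\epsilon^2|D|=2$. For $A>1$, let $\Psi$ be $e^{-\epsilon Z'(D)}$ truncated to the interval $[1/A,A]$. Define
$$\Lambda=\sum_{j\in\mathbb Z}\Big(\mathbb E[\Psi^{-1}]\ \sup_{x'\in[0,1]}\int_{I_j}\mathbb E\big[\Psi\,|U_T(x',x)|\big]dx\Big)^{1/2}.$$
If $\mu$ is a signed measure on $I_0$ with total variation one, the Cauchy–Schwarz inequality gives
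$$\sum_j\mathbb E\Big(\int_{I_j}\Big|\int U_T(x',x)\,\mu(dx')\Big|dx\Big)^{1/2}\le\Lambda.$$
Decompose the solution over the intervals $I_j$ at each of the times $T,2T,\dots$. Independence, translation invariance and subadditivity of the square root then give
$$\mathbb E|u(nT,x)|^{1/2}\le\mathbb EL(nT)^{1/2}\le\Lambda^n. \tag{5.7}$$

*Step 3. Verification of the criterion.* Let $\alpha\uparrow2$ and then $A\to\infty$. We may use (5.6) under the expectations by uniform integrability. The integrals and the sum are dominated because $\mathbb E|U_T(x',x)|\le C_TG_T(x-x')$.

Let $b$ be a Brownian motion started from $x'$, with expectation $\mathbf E_{x'}$. The Cameron–Martin formula gives
$$\int_{I_j}\mathbb E\big[e^{-\epsilon\mathcal W(D)}\mathcal U_T(x',x)\big]dx=e\,\mathbf E_{x'}\Big[e^{-\epsilon\int_0^T1_D(s,b_s)ds};\ b_T\in I_j\Big].$$
Also $\mathbb Ee^{\epsilon\mathcal W(D)}=e$. Therefore
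$$\limsup_{A\to\infty}\ \limsup_{\alpha\uparrow2}\Lambda\le e\sum_j\sup_{x'\in[0,1]}\mathbf E_{x'}\Big[e^{-\epsilon\int_0^T1_D(s,b_s)ds};\ b_T\in I_j\Big]^{1/2}.$$
If the path stays in $D$, the exponential equals $e^{-T^{1/5}}$. The path leaves $D$ with probability at most $Ce^{-cT^{1/5}}$. We use these bounds for $|j|\le T$, and the Gaussian tail of $b_T$ for $|j|>T$. The right side is then at most $CTe^{-cT^{1/5}}$.

We can thus choose $T$, and then $A$, so that $\Lambda<1$ for all $\alpha$ close to $2$. By (5.7) and Theorem 1.1, $\lambda\le2T^{-1}\log\Lambda<0$. ∎

## Appendix A. Proof of Lemma 2.1

The separation of small and large marks used here follows the approach of [4, 8].

For $0<r<1+2/d$, put $\kappa_r=1-d(r-1)/2>0$. We have $G_t^r=c_rt^{\kappa_r-1}G_{t/r}$. Consequently, if $s=t_\eta-t_\xi$, the space-time convolution powers of $G^r$ are
$$(G^r)^{*(n+1)}(\xi,\eta)=\frac{c_r^n\,\Gamma(\kappa_r)^{n+1}s^{n\kappa_r}}{\Gamma((n+1)\kappa_r)}\,G^r(\xi,\eta).$$
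The growth bound for Mittag-Leffler functions gives, for every $A>0$,
$$\sum_{n\ge1}A^n(G^r)^{*(n+1)}\le Cs^{\kappa_r}e^{Cs}G^r. \tag{A.1}$$

By homogeneity, we may assume that $\varpi$ is a probability measure. Put $\mathcal Y=\sum_{n\ge1}\rho^nY_n$. Since $p\le2$, we have $\mathbb E[|W-1|^p\mid\mathcal A]\le\mathcal Y^{p/2}$. By Jensen's inequality, both terms in the lemma are at most
$$\mathcal E:=\mathbb E\Big(\int\mathcal Y^{p/2}d\varpi\Big)^{\theta/p}.$$
Deleting atoms can only decrease $\mathcal Y$.

Call an atom *large* if $|z|>1$, and put
$$\mu_0=\int_{|z|\le1}|z|^p\nu(dz),\qquad\mu_1=\int_{|z|>1}|z|^\theta\nu(dz).$$
Both are finite. Move the power $p/2$ inside the sum over chains, condition on the large atoms, and integrate out the others. By (A.1), each link of duration $s$ between consecutive large atoms or endpoints then has weight at most $Ce^{Cs}G^p$. Chains without large atoms contribute at most $C\tau^{\kappa_p}e^{C\tau}$.

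Define
$$h(\zeta,\zeta')=\int\frac{G^p(\xi,\zeta)\,G^p(\zeta',\eta)}{G^p(\xi,\eta)}\,\varpi(d\xi,d\eta).$$
The conditional mean of $\int\mathcal Y^{p/2}d\varpi$ is at most $Ce^{C\tau}$ times
$$\tau^{\kappa_p}+\sum_{m\ge1}C^m\sum_{\text{large chains }\zeta_1,\dots,\zeta_m}h(\zeta_1,\zeta_m)\prod_{i<m}G^p(\zeta_i,\zeta_{i+1})\prod_{i\le m}|z_i|^p.$$
Raise this expression to the power $\theta/p$, use subadditivity, and take expectations. We sum over the intermediate large atoms by (A.1) with $r=\theta$. This gives
$$\mathcal E\le Ce^{C\tau}\Big(\tau^{\kappa_p\theta/p}+\mu_1\int h(\zeta,\zeta)^{\theta/p}d\zeta+\mu_1^2\iint\big(hG^p\big)(\zeta,\zeta')^{\theta/p}d\zeta\,d\zeta'\Big). \tag{A.2}$$

Choose $m_1\ge1$ with $m_1\theta/(p-\theta)>d$, and take $m_0=2m_1$. Apply Hölder's inequality to the integrals in (A.2), with the weight $(1+|x_\zeta|)^{m_1}$ for each integration variable. The negative powers of these weights are integrable, and each contributes a positive power of $\tau$.

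For fixed intermediate times, the normalized products of the kernels $G^p$ are multiples of Gaussian densities. Their means lie on the segment from $x_\xi$ to $x_\eta$, and their variances are at most $\tau$. The weighted integrals of $h(\zeta,\zeta)$ and of $hG^p$ are therefore at most $C\tau^{\kappa_p}e^{C\tau}\int w\,d\varpi$. Hence
$$\mathcal E\le C\tau^ce^{C\tau}\Big(\int w\,d\varpi\Big)^{\theta/p}.$$
Since $w\ge1$ and $p\ge1$, this proves the lemma. ∎

The proof uses only the symmetry of $\nu$ and upper bounds on $\mu_0$ and $\mu_1$. By (A.2), the chains containing a large atom contribute $O(\mu_1)$ to the $\theta$-th moment. These facts are used in Sections 4.3 and 5.2.

## Appendix B. A test function

We construct the function in (5.4) from Tychonoff's series, as is classical in the control theory of the heat equation [17].

Choose a smooth function $\eta$ that equals $1$ near $s=0$, vanishes near $s=1$, and satisfies $|\eta^{(n)}|\le C^{n+1}(n!)^{3/2}$. Put
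$$h(s,r)=\sum_{n\ge0}\frac{(-2)^nr^{2n}}{(2n)!}\,\partial_s^n\big(\eta(s)e^{k^2s/2}\big).$$
The series and its derivatives converge uniformly for $s\in[0,1]$, $|r|\le2$ and $k\le1/2$. Term-by-term differentiation gives
$$(\partial_s+\tfrac12\partial_r^2)h=0,\qquad h(0,r)=\cos kr,\qquad h(1,r)=0.$$

Let $\zeta$ be a smooth function equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Write $x_1=j\pi/k+r$ with $j\in\mathbb Z$ and $|r|\le\pi/2k$, and set
$$\chi_s(x)=(-1)^j\big[\zeta(r)h(s,r)+(1-\zeta(r))\,\eta(s)\cos kr\big].$$
For $|r|\ge2$, this equals $\eta(s)\cos kx_1$. Since $\pi/2k>2$, the pieces join smoothly. The function $\chi$ is bounded in $C^{1,2}$ uniformly in $k$, and it satisfies (5.4).
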